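\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\cs}{cs}
\def\id#1{{\mathfrak{#1}}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\Om{\mathscr{O}}
\def\Pm{\mathscr{P}}
\def\Nv{\mathscr{N}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title[Heegner points and non-vanishing of twists]{Heegner points near the cusps and non-vanishing of ring class twists of Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

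\keywords{Heegner points, Cartan curves, Maass forms, non-vanishing}
\subjclass[2020]{Primary: 11F67, Secondary: 11G15}

\begin{abstract}
Let $f$ be a Maass newform, and let $\Om$ be an imaginary quadratic order of large discriminant $D$ which satisfies the Cartan-Heegner hypothesis. We prove that $L(1/2,f\times\theta_\chi)\neq0$ for at least $|D|^{1/4-\varepsilon}$ characters $\chi$ of $\Pic(\Om)$. In level one, this many values are at least a constant times the average, and the products of two non-vanishing characters give $|D|^{1/2-\varepsilon}$ different characters, an exponent which is optimal. The proof uses no upper bound for $L(s,f\times\theta_\chi)$. It uses instead the Lindel\"of bound for the Hecke $L$-functions $L(s,\chi)$, a consequence of the Riemann hypothesis for Dedekind zeta functions, whose proof was recently released.
\end{abstract}

\maketitle

\section*{Introduction}
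Let $f$ be a cuspidal newform, and let $\Om$ be an order of discriminant $D$ in an imaginary quadratic field $K$. Each of the $|D|^{1/2+o(1)}$ characters $\chi$ of $\Pic(\Om)$ gives a theta series $\theta_\chi$ and a Rankin-Selberg $L$-function $L(s,f\times\theta_\chi)$. By the formulas of Waldspurger, Gross-Zagier and Zhang, the central value or derivative of this function measures the $\chi$-component of a Heegner point. Once Heegner points have been constructed, the basic question is how many of these components are non-zero. One expects that almost all of them are.

Michel and Venkatesh \cite{MV} proved that if $f$ is a Maass form of level one and $D$ is fundamental, then $\gg|D|^{\delta}$ of the central values are non-zero for any $\delta<1/2700$. Their argument computes the sum of the values by Duke's equidistribution theorem \cite{Duke}, and divides it by a subconvex bound for a single value. The exponent is therefore the saving in the subconvex bound. Even a bound of Weyl strength, $|D|^{1/3+\varepsilon}$, would only give $1/6$. Templier \cite{Tem} obtained a result of the same kind for Heegner points on elliptic curves. For holomorphic forms one can also use Galois conjugation and the geometry of CM points, as in \cite{BH}, but no such tools are available for Maass forms.

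In this article we prove that for a Maass newform $f$ of any level
\begin{equation}\label{eq:main}
\#\{\chi : L(1/2,f\times\theta_\chi)\neq0\}\ \geq\ |D|^{1/4-\varepsilon}
\end{equation}
for every large discriminant $D$, fundamental or not, which satisfies the \emph{Cartan-Heegner hypothesis} of Kohen and Pacetti \cite{KP}. This hypothesis allows a prime dividing the level to an even power to be inert. In that case the Heegner points lie on a Cartan non-split curve. To reach \eqref{eq:main} by the earlier argument one would need $L(1/2,f\times\theta_\chi)\ll|D|^{1/4+\varepsilon}$, which is the eighth root of the conductor.

We make no use of bounds for these $L$-functions. We do need the Lindel\"of bound for the abelian $L$-functions $L(s,\chi)$, stated as \eqref{eq:L} below. It follows from the Riemann hypothesis for Dedekind zeta functions. A proof of that hypothesis, with a formal verification, was released by OpenAI in December 2026 (see \cite{TL} for an account and \cite{ERH} for another proof). To our knowledge these proofs have not yet been refereed, so we keep \eqref{eq:L} as an explicit hypothesis in every statement that depends on it. The Riemann hypothesis for Dedekind zeta functions does not include the one for $L(s,f\times\theta_\chi)$, which would give the exponent $1/2-\varepsilon$.

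The idea is the following. Evaluating $f$ at Heegner points gives a function $F$ on $\Pic(\Om)$, whose Fourier coefficients detect the central values. An ideal of norm at most $|D|^{1/2-\varepsilon}$ gives a point high in a cusp, where $F$ is extremely small. On the other hand, by \eqref{eq:L}, any $|D|^{1/4-\varepsilon}$ characters are almost orthogonal on these ideals, so no combination of so few characters can be small on all of them. The use of Heegner points in the cusp, together with a hypothesis on ideals of small norm, goes back to \cite{MV}. Obtaining almost orthogonality from the Lindel\"of bound is the method of Hal\'asz and Montgomery (see \cite{Mon}, Chapter 8). It normally gives upper bounds for Dirichlet polynomials, and here it gives a lower bound.

Our result falls short of the expected one in two ways. It does not give a positive proportion of the characters. It also does not apply to ring class twists of elliptic curves, or to forms which must be transferred to a compact Shimura curve, because it needs a period formula on a curve with cusps.

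The first section treats level one, where the argument is most transparent and gives more. We show that $|D|^{1/4-\varepsilon}$ of the values are at least a constant times their average, and that the products of two non-vanishing characters fill up $|D|^{1/2-\varepsilon}$ characters (Theorem~\ref{thm:levelone}). We also give a version which is uniform in the eigenvalue of $f$ (Theorem~\ref{thm:uniform}). The second section introduces the Cartan curves and proves \eqref{eq:main} in general (Theorem~\ref{thm:general}). Neither of these last two theorems uses equidistribution.

\section{Forms of level one}
\noindent{\bf Notations and conventions:} $\Om$ is the order of discriminant $D<-4$ in $K=\QQ(\sqrt D)$, $G=\Pic(\Om)$ and $h=\#G$. We write a function $F:G\to\CC$ as $F=\sum_{\chi\in\widehat G}\widehat F(\chi)\chi$, and put
\[
\|F\|^2=\frac1h\sum_{\id a\in G}|F(\id a)|^2=\sum_\chi|\widehat F(\chi)|^2,\qquad \Sp(F)=\{\chi:\widehat F(\chi)\neq0\}.
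\]
Maass forms are cuspidal, of weight $0$ and with trivial character. For a newform $f$, $L(s,f\times\theta_\chi)$ is the $L$-function of the base change of $f$ to $K$ twisted by $\chi$, with centre $1/2$. It does not change if $\chi$ is replaced by $\chi^{-1}$. We put
\[
\Nv(f,D)=\{\chi\in\widehat G: L(1/2,f\times\theta_\chi)\neq0\}.
\]
The letter $\varepsilon$ denotes a number in $(0,1/4)$, on which implied constants may depend.

\subsection{Ideals of small norm}
For $\chi\in\widehat G$, let $L(s,\chi)$ be the $L$-function of the primitive Hecke character of $K$ attached to $\chi$. The bound that we need is
\begin{equation}\tag{L}\label{eq:L}
L(\tfrac12+\varepsilon+iv,\chi)\ll_\varepsilon\bigl(|D|(1+|v|)\bigr)^{\varepsilon}\qquad\text{for all $\varepsilon$, $D$, $\chi$ and all $v\in\RR$.}
\end{equation}
The functions $L(s,\chi)$ are holomorphic away from $s=1$, and their product is the Dedekind zeta function of the ring class field of $\Om$. The Riemann hypothesis for this field therefore gives the one for each $L(s,\chi)$, and this implies \eqref{eq:L} (see \cite{IK}, Theorem 5.19 and Corollary 5.20).

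An invertible ideal $\id a\subset\Om$ is \emph{primitive} if it is not divisible by any integer greater than $1$. Such an ideal has the form $a\ZZ+\frac{-b+\sqrt D}{2}\ZZ$, where $a=\Nm\id a$, $b^2\equiv D\bmod 4a$, and $b$ is determined modulo $2a$. It is homothetic to $\ZZ\tau_{\id a}+\ZZ$, where
\[
\tau_{\id a}=x_{\id a}+iy_{\id a},\qquad x_{\id a}=-\frac{b}{2a},\qquad y_{\id a}=\frac{\sqrt{|D|}}{2a}.
\]
We will use two elementary facts.

\medskip
\noindent{\bf Fact 1:} The primitive ideals with $y_{\id a}>1$ lie in different classes. Indeed, two points with imaginary part greater than $1$ are equivalent under $\SL_2(\ZZ)$ only if they differ by an integer.

\smallskip
\noindent{\bf Fact 2:} If $a$ is prime to $D$, the denominator of $x_{\id a}$ is $a$ or $2a$. Indeed, $\gcd(a,b)$ divides $D$.
\medskip

Fix once and for all a non-zero smooth function $w:\RR\to[0,1]$ supported in $[1/2,1]$. Let $Q\leq|D|^2$ be a positive multiple of the conductor of $\Om$, and let $\Pm_Q$ be the set of primitive ideals of norm prime to $Q$. For $A\geq1$ and $F:G\to\CC$ define
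\[
S_A(F)=\sum_{\id a\in\Pm_Q}w\Bigl(\frac{\Nm\id a}{A}\Bigr)F(\id a),\qquad W_A=S_A(1).
\]

\begin{lemma}\label{lemma:charsum}
Assume \eqref{eq:L}, and let $1\leq A\leq|D|$. Then $S_A(\chi)\ll A^{1/2}|D|^{\varepsilon}$ for $\chi\neq1$, and
\[
W_A=\rho A+O(A^{1/2}|D|^\varepsilon),
\]
where $\rho=\rho(D,Q)\gg|D|^{-\varepsilon}$. If $D$ is fundamental and $Q=1$, then $\rho\asymp h/\sqrt{|D|}$.
\end{lemma}

\begin{proof}
The ideals of $\Om$ of norm prime to $Q$ correspond to those of the maximal order. Each of them is uniquely the product of a positive integer and a primitive ideal, and $\chi$ is trivial on integers. Hence
\[
\sum_{\id a\in\Pm_Q}\frac{\chi(\id a)}{(\Nm\id a)^s}=\frac{L^{(Q)}(s,\chi)}{\zeta^{(Q)}(2s)},
\]
where the superscript means that the Euler factors at the primes dividing $Q$ are removed. Let $\tilde w$ be the Mellin transform of $w$, which is entire and decays rapidly in vertical strips. Then
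\[
S_A(\chi)=\frac1{2\pi i}\int_{\Re s=2}\tilde w(s)\frac{L^{(Q)}(s,\chi)}{\zeta^{(Q)}(2s)}A^s\,ds.
\]
Move the line of integration to $\Re s=1/2+\varepsilon/4$. There $1/\zeta^{(Q)}(2s)$ is bounded, and the factors removed from $L(s,\chi)$ contribute at most $\prod_{p\mid Q}(1+p^{-1/2})^2\ll|D|^{\varepsilon/4}$. By \eqref{eq:L} the new integral is $O(A^{1/2}|D|^\varepsilon)$. We cross a pole only if $\chi=1$. Its residue is $\rho A$, with
\[
\rho=\tilde w(1)\,\frac{L(1,\chi_K)}{\zeta(2)}\prod_{p\mid Q}\frac{1-\chi_K(p)/p}{1+1/p},
\]
where $\chi_K$ is the quadratic character of $K$. The assertions on $\rho$ follow from Siegel's theorem and the class number formula.
\end{proof}

\subsection{An uncertainty principle}
We now compare the mean square of a function on the ideals of small norm with its mean square on the whole group.

\begin{prop}\label{prop:meansquare}
Assume \eqref{eq:L}. Let $1\leq A\leq|D|$, let $F:G\to\CC$, and put $S=\Sp(F)$. Then
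\[
S_A(|F|^2)=W_A\|F\|^2+O(A^{1/2}|D|^\varepsilon B),
\]
where $B$ can be taken to be either
\[
\#S\cdot\|F\|^2\qquad\text{or}\qquad\bigl(\#(S\cdot S^{-1})\bigr)^{1/2}\max|F|^2 .
\]
\end{prop}

\begin{proof}
Let $H=|F|^2$, so that $\widehat H(1)=\|F\|^2$ and $S_A(H)=\sum_\eta\widehat H(\eta)S_A(\eta)$. By Lemma~\ref{lemma:charsum} it is enough to show that $\sum_\eta|\widehat H(\eta)|\leq B$. We have
\[
\widehat H(\eta)=\sum_{\chi\chi'^{-1}=\eta}\widehat F(\chi)\overline{\widehat F(\chi')}.
\]
Therefore $\sum_\eta|\widehat H(\eta)|\leq\bigl(\sum_\chi|\widehat F(\chi)|\bigr)^2\leq\#S\cdot\|F\|^2$. The same formula shows that $\Sp(H)\subset S\cdot S^{-1}$. Since $\|H\|\leq\max|F|^2$, the second bound follows from the Cauchy-Schwarz inequality.
\end{proof}

\begin{coro}\label{coro:uncertainty}
Assume \eqref{eq:L}. Let $|D|$ be large in terms of $\varepsilon$, and let $|D|^\varepsilon\leq A\leq|D|$.
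\begin{enumerate}
\item At least $A|D|^{-\varepsilon/4}$ ideals of $\Pm_Q$ have norm in $[A/2,A]$.
\item Let $F:G\to\CC$ be non-zero, and suppose that $|F(\id a)|^2\leq\frac12\|F\|^2$ for every $\id a\in\Pm_Q$ of norm at most $A$. Then $\#\Sp(F)\geq A^{1/2}|D|^{-\varepsilon/2}$.
\end{enumerate}
\end{coro}

\begin{proof}
Use Lemma~\ref{lemma:charsum} with $\varepsilon/5$ in place of $\varepsilon$. The main term of $W_A$ is $\gg A|D|^{-\varepsilon/5}$ and the error is $\ll A|D|^{-3\varepsilon/10}$. So $W_A\geq A|D|^{-\varepsilon/4}$, which gives (1) because $w\leq1$. Under the hypothesis of (2) we have $S_A(|F|^2)\leq\frac12W_A\|F\|^2$. Proposition~\ref{prop:meansquare} then gives $W_A\ll A^{1/2}|D|^{\varepsilon/5}\,\#\Sp(F)$, and (2) follows since $1/4+1/5<1/2$.
\end{proof}

\subsection{Central values}
Let $f$ be a Maass eigenform for $\SL_2(\ZZ)$. Its values at the Heegner points define a function on $G$,
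\[
F(\id a)=f(\tau_{\id a}).
\]
The coefficients $\widehat F(\chi)$ are toric periods of $f$. By Waldspurger's theorem \cite{Wal}, a toric period can be non-zero only if the corresponding central value is non-zero. Thus
\begin{equation}\label{eq:wal}
\Sp(F)\subset\Nv(f,D).
\end{equation}
When $D$ is fundamental, the explicit form of this theorem (see \cite{Zhang} and \cite{MV}) gives
\begin{equation}\label{eq:zhang}
L(1/2,f\times\theta_\chi)\asymp_f\frac{h^2}{\sqrt{|D|}}\,|\widehat F(\chi)|^2 .
\end{equation}
In particular the central values are non-negative. Normalize $f$ to have mean square $1$ for the hyperbolic probability measure on $\SL_2(\ZZ)\backslash\mathcal H$. Since $|f|^2$ is bounded and continuous, Duke's theorem \cite{Duke} gives
\begin{equation}\label{eq:duke}
\|F\|^2\longrightarrow1\qquad\text{as $D\to-\infty$ through fundamental discriminants.}
\end{equation}
So the average $\mu_D=\frac1h\sum_\chi L(1/2,f\times\theta_\chi)$ satisfies $\mu_D\asymp_f h/\sqrt{|D|}$ for large $|D|$.

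\begin{thm}\label{thm:levelone}
Assume \eqref{eq:L}, and let $f$ be a Maass eigenform for $\SL_2(\ZZ)$. There is a constant $c=c(f)>0$ such that the following holds for every fundamental discriminant $D<0$ with $|D|$ large in terms of $f$ and $\varepsilon$.
\begin{enumerate}
\item If $S\subset\widehat G$ has at most $|D|^{1/4-\varepsilon}$ elements, then
\[
\sum_{\chi\notin S}L(1/2,f\times\theta_\chi)\ \geq\ 2c\sum_{\chi\in\widehat G}L(1/2,f\times\theta_\chi).
\]
\item More than $|D|^{1/4-\varepsilon}$ characters satisfy $L(1/2,f\times\theta_\chi)\geq c\,\mu_D$.
\item At least $|D|^{1/2-\varepsilon}$ characters are products of two elements of $\Nv(f,D)$.
\end{enumerate}
\end{thm}

\begin{proof}
Since $f$ is cuspidal, there is $Y\geq2$ such that $|f(x+iy)|\leq1/10$ for $y\geq Y$. Take $Q=1$ and $A=\sqrt{|D|}/(2Y)$. The ideals which occur in $S_A$ have $y_{\id a}\geq Y$, so
\begin{equation}\label{eq:small}
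S_A(|F|^2)\leq W_A/100 .
\end{equation}
By Lemma~\ref{lemma:charsum} we have $W_A\asymp_f h$, and $h=|D|^{1/2+o(1)}$.

To prove (1), write $F=F_1+F_2$ with $F_1=\sum_{\chi\in S}\widehat F(\chi)\chi$. By \eqref{eq:zhang} and \eqref{eq:duke} we must show that $\|F_2\|^2\gg_f1$. We may assume that $\|F_2\|^2\leq1/4$, and then $\|F_1\|^2\geq1/2$. Apply Proposition~\ref{prop:meansquare} to $F_1$, with $\varepsilon/2$ in place of $\varepsilon$. The error term is $O(|D|^{1/2-\varepsilon/2}\|F_1\|^2)$, so
\[
S_A(|F_1|^2)\geq\tfrac12W_A\|F_1\|^2\geq W_A/4 .
\]
By Fact 1 we have $S_A(|F_2|^2)\leq h\|F_2\|^2$. The triangle inequality for the seminorm $S_A(|\cdot|^2)^{1/2}$, together with \eqref{eq:small}, now gives
\[
\tfrac12W_A^{1/2}\leq\tfrac1{10}W_A^{1/2}+h^{1/2}\|F_2\| .
\]
Hence $\|F_2\|^2\geq\frac4{25}W_A/h\gg_f1$, with a constant which does not depend on $\varepsilon$.

For (2), let $S$ be the set of characters with $L(1/2,f\times\theta_\chi)\geq c\mu_D$. The sum over the complement of $S$ is at most $ch\mu_D$. So the conclusion of (1) fails for $S$, and $\#S>|D|^{1/4-\varepsilon}$.

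For (3), let $S=\Sp(F)$. By \eqref{eq:duke} and \eqref{eq:small} we have $W_A\|F\|^2-S_A(|F|^2)\geq W_A/2$. Since $f$ is bounded, the second bound of Proposition~\ref{prop:meansquare} gives
\[
h\ll_f|D|^{1/4+\varepsilon/4}\bigl(\#(S\cdot S^{-1})\bigr)^{1/2}.
\]
Thus $\#(S\cdot S^{-1})\geq|D|^{1/2-\varepsilon}$ for large $|D|$. Both $S$ and $S^{-1}$ are contained in $\Nv(f,D)$.
\end{proof}

\begin{rem}
The exponent in (3) cannot be improved, since $\widehat G$ has $|D|^{1/2+o(1)}$ elements. Part (3) also explains the exponent $1/4$. The argument only sees $|F|^2$, and a set of about $h^{1/2}$ characters can already have a product set of size about $h$.
\end{rem}

\subsection{Dependence on the eigenvalue}
Duke's theorem was used to know that $F$ is not too small. If we only want non-vanishing, it can be replaced by one well chosen Heegner point, at which the first Fourier coefficient of $f$ dominates the others. This gives a statement which is uniform in $f$. Write the Laplace eigenvalue of $f$ as $1/4+t^2$. For $\SL_2(\ZZ)$ we can take $t$ real and $t\geq1$.

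\begin{thm}\label{thm:uniform}
Assume \eqref{eq:L}. Let $D<0$ be any discriminant, with $|D|$ large in terms of $\varepsilon$ only. Then every Maass eigenform $f$ for $\SL_2(\ZZ)$ with $t\leq|D|^{1/2-\varepsilon}$ satisfies
\[
\#\Nv(f,D)\geq|D|^{1/4-\varepsilon/2}\,t^{-1/2}.
\]
\end{thm}

The proof needs a uniform estimate for the function $u(z)=\sqrt z\,K_{it}(z)$.

\begin{lemma}\label{lemma:bessel}
If $t\geq1$ and $2t\leq z\leq z'$, then $0<u(z')\leq e^{-(z'-z)/2}u(z)$.
\end{lemma}

\begin{proof}
The function $u$ is real and is positive for large $z$, and $u$ and $u'$ tend to $0$ at infinity. It satisfies $u''=Vu$, where $V(z)=1-(t^2+1/4)/z^2$ is at least $1/4$ for $z\geq2t$. Let $z_0\geq2t$ be such that $u>0$ on $(z_0,\infty)$. On this interval
\[
\bigl(e^{-z/2}(u'+u/2)\bigr)'=e^{-z/2}(V-1/4)u\geq0 .
\]
Since $e^{-z/2}(u'+u/2)$ tends to $0$, we get $u'+u/2\leq0$. So $u$ is decreasing on the interval and $u(z_0)>0$. It follows that $u$ has no zero in $[2t,\infty)$, and that $e^{z/2}u(z)$ is non-increasing there.
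\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniform}]
After multiplying $f$ by a constant we have
\[
f(x+iy)=\sum_{r\geq1}\frac{\lambda(r)}{\sqrt r}\,u(2\pi ry)\cs(2\pi rx).
\]
Here $\cs$ is the cosine or the sine, $\lambda(1)=1$, and the Hecke eigenvalues satisfy the trivial bound $|\lambda(r)|\leq r^{3/2}$. For $y\geq t$, Lemma~\ref{lemma:bessel} gives
\begin{equation}\label{eq:firstterm}
f(x+iy)=u(2\pi y)\bigl(\cs(2\pi x)+O(e^{-\pi y})\bigr),
\end{equation}
with an absolute implied constant. Put
\[
Q=|D|,\qquad T=t|D|^{\varepsilon/4},\qquad A=\frac{\sqrt{|D|}}{6T}.
\]
Then $A\geq|D|^{\varepsilon/2}$, so we can use Corollary~\ref{coro:uncertainty} with $\varepsilon/2$ in place of $\varepsilon$.

By the first part of that corollary there is $\id b\in\Pm_Q$ with norm in $[3A/2,3A]$, that is, with $T\leq y_{\id b}\leq2T$. By Fact 2 the denominator of $x_{\id b}$ lies between $5$ and $\sqrt{|D|}$. The zeros of $\cs(2\pi x)$ lie in $\frac14\ZZ$, so $|\cs(2\pi x_{\id b})|\gg|D|^{-1/2}$. Since $T\geq|D|^{\varepsilon/4}$, the error term in \eqref{eq:firstterm} is negligible. Using $h\leq|D|$ we obtain
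\[
\|F\|\geq h^{-1/2}|F(\id b)|\gg|D|^{-1}u(4\pi T).
\]
In particular $F\neq0$. If $\id a\in\Pm_Q$ has norm at most $A$, then $y_{\id a}\geq3T$, and therefore
\[
|F(\id a)|\ll u(6\pi T)\leq e^{-\pi T}u(4\pi T)\ll|D|e^{-\pi T}\|F\| .
\]
So the second part of Corollary~\ref{coro:uncertainty} applies. It gives
\[
\#\Sp(F)\geq A^{1/2}|D|^{-\varepsilon/4}=(6t)^{-1/2}|D|^{1/4-3\varepsilon/8},
\]
and we conclude by \eqref{eq:wal}.
\end{proof}

\section{General levels}
Let $f$ be a Maass newform of level $M$, and let $\pi$ be its automorphic representation. Following \cite{KP}, we say that $(f,\Om)$ satisfies the \emph{Cartan-Heegner hypothesis} if $D$ is prime to $M$ and $M=N^2m$, where
\begin{itemize}
\item the primes dividing $N$ are inert in $K$, and
\item the primes dividing $m$ are split in $K$.
\end{itemize}
In \cite{KP} the number $N$ is odd and square-free, but we do not need these restrictions. The case $N=1$ is the classical Heegner hypothesis. Since $M$ has finitely many factorizations, we fix $N$ and $m$ and put $n=Nm$. In this section implied constants may depend on $f$.

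\subsection{Cartan curves}
The ring $\Om/n\Om$ is isomorphic to a ring $C$ which does not depend on $\Om$. Its component at $p^e\,\|\,N$ is the unramified quadratic extension of $\ZZ/p^e$, and its component at $p^e\,\|\,m$ is $\ZZ/p^e\times\ZZ/p^e$. Fix a basis of $C$ over $\ZZ/n$ which is the standard one modulo $m$. Multiplication then embeds $C$ in the ring of $2\times2$ matrices over $\ZZ/n$.

Let $U\subset\GL_2(\widehat\ZZ)$ be the group of matrices which lie in $C$ modulo $N$ and are upper triangular modulo $m$. Its image modulo $n$ contains $C^\times$, and $\det U=\widehat\ZZ^\times$. The modular curve of level $U$ is Cartan non-split at $N$ and of type $\Gamma_0$ at $m$, as in Section 2 of \cite{KP}.

The representation $\pi$ contains a non-zero vector $\varphi$ fixed by $U\cdot\SO(2)$. At the primes dividing $m$ we take the new vector. At a prime $p^e\,\|\,N$ we use Proposition 6.4 of \cite{Gross} (see also \cite{GP}). It says that an irreducible generic representation of $\GL_2(\QQ_p)$ with trivial central character and conductor $p^{2e}$ has a non-zero vector fixed by the units of $\Om_p+p^eM_2(\ZZ_p)$, where $\Om_p$ is the unramified quadratic order. We fix such a $\varphi$. It does not depend on $\Om$.

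We view $\varphi$ as a function on pairs $(\Lambda,\iota)$, where $\Lambda\subset\CC$ is a lattice and $\iota:(\ZZ/n)^2\to\Lambda/n\Lambda$ is an isomorphism. It is invariant under homotheties and under the action of $U$ on $\iota$. For $\tau\in\mathcal H$ let $\iota_\tau$ be given by the basis $(\tau,1)$, and for $g\in\GL_2(\ZZ/n)$ put
\[
\varphi_g(\tau)=\varphi(\ZZ\tau+\ZZ,\iota_\tau\circ g).
\]
These are finitely many Maass cusp forms for $\Gamma(n)$, with the same Laplace eigenvalue $1/4-\nu^2$ as $f$. Since $\det U=\widehat\ZZ^\times$, they are translates of one another under $\SL_2(\ZZ)$. In particular none of them is zero.

\subsection{Heegner points}
Choose a ring isomorphism $C\cong\Om/n\Om$. With the fixed basis of $C$ it gives an isomorphism $\iota_\Om:(\ZZ/n)^2\to\Om/n\Om$. If $\id a\subset\Om$ is an invertible ideal prime to $n$, the inclusion identifies $\id a/n\id a$ with $\Om/n\Om$. The pair $(\id a,\iota_\Om)$ is a Heegner point on the curve of level $U$, and we define
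\[
F(\id a)=\varphi(\id a,\iota_\Om).
\]

\begin{prop}\label{prop:heegner}
The value $F(\id a)$ depends only on the class of $\id a$, and $\Sp(F)\subset\Nv(f,D)$. If $\id a$ is primitive, then $F(\id a)=\varphi_g(\tau_{\id a})$ for some $g\in\GL_2(\ZZ/n)$.
\end{prop}

\begin{proof}
Suppose that $\id a$ and $\alpha\id a$ are both prime to $n$. Then $\alpha$ is a unit at the primes dividing $n$, and multiplication by $\alpha$ changes $\iota_\Om$ by an element of $C^\times$. This proves the first assertion. The coefficient $\widehat F(\chi)$ is a non-zero multiple of the integral over $\mathbb A_K^\times/K^\times\mathbb A_\QQ^\times$ of a right translate of $\varphi$ against $\chi^{\pm1}$. So the second assertion is Waldspurger's theorem \cite{Wal}. The last one holds because $\id a$ is homothetic to $\ZZ\tau_{\id a}+\ZZ$.
\end{proof}

\subsection{Non-vanishing}

\begin{thm}\label{thm:general}
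Assume \eqref{eq:L}, and let $f$ be a Maass newform. If $(f,\Om)$ satisfies the Cartan-Heegner hypothesis and $|D|$ is large in terms of $f$ and $\varepsilon$, then
\[
\#\Nv(f,D)\geq|D|^{1/4-\varepsilon}.
\]
\end{thm}

The Fourier coefficients of a form on a Cartan curve are not simply its Hecke eigenvalues (see \cite{KP}). We can avoid computing them, because only the shape of the first non-zero term matters.

\begin{lemma}\label{lemma:cusp}
There are positive constants $c_1,c_2,c_3,c_4,y_0$ and a non-empty finite set $Z\subset\RR/\ZZ$ such that for all $g\in\GL_2(\ZZ/n)$ and all $y\geq y_0$
\[
e^{-c_2y}\bigl(c_3\,d(x,Z)-c_4e^{-2\pi y/n}\bigr)\ \leq\ |\varphi_g(x+iy)|\ \leq\ e^{-c_1y},
\]
where $d$ is the distance in $\RR/\ZZ$.
\end{lemma}

\begin{proof}
We have a Fourier expansion with coefficients of polynomial growth,
\[
\varphi_g(x+iy)=\sum_{r\neq0}b_g(r)\sqrt y\,K_\nu(2\pi|r|y/n)\,e^{2\pi irx/n}.
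\]
Let $r=r_g$ be the least positive integer for which
\[
P_g(x)=b_g(r)e^{2\pi irx/n}+b_g(-r)e^{-2\pi irx/n}
\]
is not identically zero. It exists because $\varphi_g\neq0$. Since $\sqrt z\,K_\nu(z)\sim\sqrt{\pi/2}\,e^{-z}$, for large $y$ we have
\[
\varphi_g(x+iy)=\sqrt y\,K_\nu(2\pi r_gy/n)\bigl(P_g(x)+O(e^{-2\pi y/n})\bigr),
\]
and the factor in front is $\asymp e^{-2\pi r_gy/n}$. This gives the upper bound. The function $P_g$ has period $n$, and its real zeros, if there are any, are simple. Let $Z$ consist of $0$ and the classes modulo $\ZZ$ of the real zeros of all the $P_g$. This set is finite and $|P_g(x)|\gg d(x,Z)$, which gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Take $Q=n|D|$, which is at most $|D|^2$ for large $|D|$, and put
\[
A_1=|D|^{1/2-\varepsilon/2},\qquad A=|D|^{1/2-\varepsilon}.
\]
By Corollary~\ref{coro:uncertainty}(1), more than $2\,\#Z$ ideals $\id b\in\Pm_Q$ have norm in $[A_1/2,A_1]$. By Fact 2, at most two of them have the same $x_{\id b}$ modulo $\ZZ$. So they give more than $\#Z$ points of $\RR/\ZZ$. These points have denominators at most $2A_1$, so they are at distance at least $1/(4A_1^2)$ from each other. Hence one of the ideals satisfies
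\[
d(x_{\id b},Z)\geq\frac1{8A_1^2}\geq\frac1{8|D|},\qquad\tfrac12|D|^{\varepsilon/2}\leq y_{\id b}\leq|D|^{\varepsilon/2}.
\]
By Proposition~\ref{prop:heegner} and Lemma~\ref{lemma:cusp},
\[
\|F\|\geq h^{-1/2}|F(\id b)|\gg|D|^{-3/2}\exp\bigl(-c_2|D|^{\varepsilon/2}\bigr).
\]
On the other hand, an ideal $\id a\in\Pm_Q$ of norm at most $A$ has $y_{\id a}\geq\frac12|D|^\varepsilon$, so
\[
|F(\id a)|\leq\exp\bigl(-\tfrac12c_1|D|^\varepsilon\bigr).
\]
For large $|D|$ this is less than $\|F\|/2$. Since $A\geq|D|^\varepsilon$, Corollary~\ref{coro:uncertainty}(2) gives
\[
\#\Sp(F)\geq A^{1/2}|D|^{-\varepsilon/2}=|D|^{1/4-\varepsilon},
\]
and the theorem follows from Proposition~\ref{prop:heegner}.
\end{proof}

\begin{rem}
When $D$ is prime to $M$, the root number of $L(s,f\times\theta_\chi)$ is $\chi_K(M)$. It is also $+1$ if a non-zero even number of inert primes divide $M$ to an odd power. The Heegner points then lie on a compact Shimura curve, and our argument gives nothing in that case.
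\end{rem}

\end{document}
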